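\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\begin{center}
{\Large\bf A positive formula for pattern coefficients\\[4pt] of Grothendieck polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bai, Gu, Guo and Liu proved that, for a permutation avoiding $1423$, certain alternating sums of principal specializations of $\beta$-Grothendieck polynomials have nonnegative coefficients. We give a short proof by writing each such sum as a sum of products of visibly nonnegative factors. Their algorithms on marked pipe dreams are replaced by one rule on words: insert a letter directly after the last smaller letter. Pattern avoidance is used only once, through the pigeonhole principle.
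\end{abstract}

\section{Introduction}

The $\beta$-Grothendieck polynomials $\mathfrak{G}^{(\beta)}_w(x)$ of Fomin and Kirillov \cite{FK} include the Schubert polynomials ($\beta=0$) and the Grothendieck polynomials ($\beta=-1$) of Lascoux and Sch\"utzenberger \cite{LS1,LS2}, which describe Schubert classes in the cohomology and the $K$-theory of the flag variety. This paper concerns the way in which the principal specialization
\[
\Upsilon_w(\beta)=\mathfrak{G}^{(\beta)}_w(1,\ldots,1)
\]
depends on the patterns contained in the permutation $w$.

\subsection{Background on pattern coefficients}

A \emph{word} is a finite sequence of distinct positive integers, called its letters. We write $|v|$ for the length of $v$, $t\in v$ if $t$ is a letter of $v$, and $u\le v$ if $u$ is a (not necessarily consecutive) subword of $v$. Erasing a letter $k$, or a set $K$ of letters, gives $v\setminus k$ or $v\setminus K$. Permutations are words in one-line notation. For any word $v$, let $\Upsilon_v(\beta)$ be the specialization for the permutation with the same relative order as $v$, with $\Upsilon_\emptyset(\beta)=1$. For $u\le w$, put
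\[
c_{u,w}(\beta)=\sum_{u\le v\le w}(-1)^{|w|-|v|}\,\Upsilon_v(\beta),
\qquad c_w(\beta)=c_{\emptyset,w}(\beta).
\]
By M\"obius inversion, the $c_v(\beta)$ are the coefficients of the pattern expansion
\begin{equation}\label{eq:expansion}
\Upsilon_w(\beta)=\sum_{v\le w}c_v(\beta).
\end{equation}

Following work of Stanley \cite{Stanley} and Weigandt \cite{Weigandt}, Gao \cite{Gao} conjectured that $c_w(0)\ge0$, and credited Gaetz with the same observation. M\'esz\'aros and Tanjaya \cite{MT} conjectured that $c_{u,w}(0)\ge 0$, and Dennin \cite{Dennin} that $c_w(\beta)\in\mathbb{Z}_{\ge0}[\beta]$. Bai, Gu, Guo and Liu combined these statements.

\begin{conjecture}[\cite{BGGL}]\label{conj}
For every permutation $w$ and every $u\le w$, the polynomial $c_{u,w}(\beta)$ has nonnegative coefficients.
\end{conjecture}

M\'esz\'aros and Tanjaya proved their conjecture when $w$ avoids both $1423$ and $1432$. Dennin proved Gao's conjecture when $w$ avoids $1243$, and its $\beta$-analogue when $w$ also avoids $2143$. The main theorem of \cite{BGGL} establishes Conjecture~\ref{conj} when $w$ avoids $1423$. The case where $u=\emptyset$ and $w$ avoids $1342$ is deduced there by taking inverses.

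\subsection{Our results}

We give a simpler proof of the theorem of Bai, Gu, Guo and Liu, which we state together with its inverse form.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.5]{BGGL}}]\label{thm:main}
If the permutation $w$ avoids $1423$, or avoids $1342$, then $c_{u,w}(\beta)\in\mathbb{Z}_{\ge0}[\beta]$ for every $u\le w$.
\end{theorem}

It follows from an explicit formula. Below we define a finite set $\Ch(w)$ of chains of words and, for each chain $P$ and each $t\in w$, integers $d_t(P)\ge0$ and $\varepsilon_t(P)\in\{0,1\}$. Call a letter of $w$ \emph{safe} if it does not play the role of $3$ in any occurrence of $1342$ in $w$.

\begin{theorem}\label{thm:formula}
Let $w$ be any permutation and let $u\le w$. If all letters of $w$ outside $u$ are safe, then
\begin{equation}\label{eq:formula}
c_{u,w}(\beta)=\sum_{P\in\Ch(w)}\ \prod_{t\in u}(1+\beta)^{d_t(P)}
\prod_{t\in w,\ t\notin u}\Big((1+\beta)^{d_t(P)}-\varepsilon_t(P)\Big).
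\end{equation}
\end{theorem}

The underlying strategy is to identify the objects counted for a subword with those objects for $w$ in which the missing letters are removable. It is due to Dennin \cite{Dennin}, was carried out for classical pipe dreams in \cite{BGGL}, and was formulated for general statistics by Cavey, Dennin and Tenner \cite{CDT}. Our idle letters and our insertion are the counterparts of the removable pipes and the augmenting map of \cite{BGGL}, with rows and columns exchanged.

The simplification comes from recording only the order of the pipes between consecutive rows. The place of a new letter in each of these words can then be read off from that word alone, and the inverse operation is to erase the letter. We therefore need no cutting and merging of tiles, no list of local configurations, no marked tiles, and no extremal argument about double crossings. No result of \cite{BGGL} is used.

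Section~\ref{sec:chains} derives the chain model from the Fomin--Kirillov formula, which is the only theorem we quote. Section~\ref{sec:proofs} proves the two theorems, and Section~\ref{sec:remarks} contains two remarks.

\section{Chains of words for Grothendieck polynomials}\label{sec:chains}

\subsection{The Fomin--Kirillov formula}

Consider the $\mathbb{Z}[\beta][x_1,\ldots,x_n]$-algebra generated by $e_1,\ldots,e_{n-1}$ with relations
\[
e_j^2=\beta e_j,\qquad e_je_{j+1}e_j=e_{j+1}e_je_{j+1},\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\]
It has a basis $\{e_v: v\in S_n\}$, where $e_v$ is the product of the generators along a reduced expression of $v$. Thus $e_ve_j=e_{vs_j}$ if $v(j)<v(j+1)$, where $vs_j$ is $v$ with these two letters swapped, and $e_ve_j=\beta e_v$ otherwise.

\begin{theorem}[\cite{FK}]\label{thm:FK}
Let $R_i=(1+x_ie_{n-1})(1+x_ie_{n-2})\cdots(1+x_ie_i)$, with $R_n=1$. Then
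\[
R_1R_2\cdots R_n=\sum_{w\in S_n}\mathfrak{G}^{(\beta)}_w(x)\,e_w .
\]
\end{theorem}

From now on every $x_i$ equals $1$. We recall the standard symmetry
\begin{equation}\label{eq:inverse}
\Upsilon_w(\beta)=\Upsilon_{w^{-1}}(\beta).
\end{equation}
To see it, put $1+e_{i+j-1}$ in the cell $(i,j)$ for $i,j\geq 1$ and $i+j\le n$. The product $R_1\cdots R_n$ reads the rows from top to bottom, each from right to left. Reading instead the columns from right to left, each from top to bottom, only interchanges commuting factors. The second reading is the first product written backwards, and reversal sends $e_w$ to $e_{w^{-1}}$.

\subsection{Chains}

Let $p$ be a word, let $t\in p$, and let $q$ be an ordering of the other letters of $p$. Write $tq$ for $t$ followed by $q$. We say that $c$ \emph{passes} $a$ if $c$ is to the right of $a$ in $p$ and to the left of $a$ in $tq$. We call $p\to q$ a \emph{step}, at which $t$ \emph{leaves}, if
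\begin{center}
\emph{each letter is passed at most once, and only by a larger letter.}
\end{center}
Let $d(p,q)$ be the number of descents in the subword of $p$ formed by the unpassed letters.

A \emph{chain} for a word $w=w(1)\cdots w(n)$ is a sequence of steps
\[
P=(p_0\to p_1\to\cdots\to p_n=\emptyset)
\]
in which $p_0$ is increasing and $w(i)$ leaves at the $i$th step. Let $\Ch(w)$ be the set of chains for $w$, and put $d_{w(i)}(P)=d(p_{i-1},p_i)$.

A chain is a reduced pipe dream read row by row, and the next proposition restates a known formula; see \cite{LRS,BFHTW}. Recording the step at which each pass occurs gives essentially the inversions tableaux of Axelrod-Freed \cite{AF}, who attributes an equivalent earlier model to Kelly. We include a direct proof.

\begin{proposition}\label{prop:chains}
For every word $w$,
\[
\Upsilon_w(\beta)=\sum_{P\in\Ch(w)}\ \prod_{t\in w}(1+\beta)^{d_t(P)}.
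\]
\end{proposition}

\begin{proof}
We may assume that $w\in S_n$. Multiplying $e_v$ by $R_i$ affects only the suffix $p=v(i)\cdots v(n)$, whose gaps are visited from right to left. At an ascent we either swap the two letters or keep them, with weight $1$. At a descent we keep them, with weight $1+\beta$.

Fix these choices, write the resulting suffix as $tq$, and cut $p$ into blocks at the gaps where no swap was made. The last letter of each block is its largest, and it has moved to the front of the block. So $p\to q$ is a step whose unpassed letters are the block maxima; in particular, the step determines the choices. The letters compared at a cut are the maxima of the two adjacent blocks, so the weight is $(1+\beta)^{d(p,q)}$.

Every step $p\to q$ arises in this way. Indeed, $t$ passes all the letters to its left in $p$. They are smaller than $t$ and cannot be passed again, so they directly follow $t$ in $tq$, in their original order. This gives the first block, and the same argument applies to the rest of $p$ and of $tq$.

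Finally, $R_{i+1},\ldots,R_n$ do not affect position $i$, so a term of $R_1\cdots R_n$ contributes to $e_w$ exactly when $w(i)$ leaves at the $i$th step for all $i$. Now apply Theorem~\ref{thm:FK}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:formula}}\label{sec:proofs}

\subsection{Settled letters and idle letters}

A letter $k$ is \emph{settled} in a word if all letters to its right are larger than $k$ and its left neighbor, if it has one, is smaller than $k$. There is exactly one way to insert a new letter $k$ into a word so that it is settled: put it directly after the last smaller letter, or first if there is no smaller letter.

The letter $k=w(m)$ is \emph{idle} in a chain $P\in\Ch(w)$ if
\[
k\text{ is settled in each of }p_0,\ldots,p_{m-1},\qquad\text{and}\qquad p_m=p_{m-1}\setminus k .
\]
Put $\varepsilon_k(P)=1$ if $k$ is idle in $P$, and $\varepsilon_k(P)=0$ otherwise.

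For example, $w=2143$ has three chains:
\[
\begin{array}{c|c|c}
P&(d_2,d_1,d_4,d_3)&\text{idle letters}\\ \hline
1234\to134\to34\to3\to\emptyset&(0,0,0,0)&1,2,3,4\\
1234\to134\to43\to3\to\emptyset&(0,0,1,0)&2\\
1234\to143\to43\to3\to\emptyset&(0,1,1,0)&1
\end{array}
\]
Hence $\Upsilon_{2143}(\beta)=1+(1+\beta)+(1+\beta)^2$. For $u=\emptyset$, only the last chain contributes to \eqref{eq:formula}, giving $c_{2143}(\beta)=\beta(1+\beta)$.

The first lemma says that a settled letter has no influence on a step.

\begin{lemma}\label{lem:step}
Let $tq$ be a rearrangement of $p$, and let $k\ne t$ be settled in both $p$ and $q$. Then $p\to q$ is a step if and only if $p\setminus k\to q\setminus k$ is a step. In that case $d(p,q)=d(p\setminus k,q\setminus k)$.
\end{lemma}

\begin{proof}
Erasing $k$ does not affect the passes among the other letters, which proves ``only if''. Now assume that $p\setminus k\to q\setminus k$ is a step. Let $a<k$ be the left neighbor of $k$ in $p$, when there is one. Note that all letters smaller than $k$ are to its left in both $p$ and $tq$.

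\emph{The letter $k$ passes nothing.} If $k$ passed $b$, then $b>k$, and we would have $b\,a\,k\le p$ and $a\,k\,b\le tq$. So $a$ would pass the larger letter $b$.

\emph{At most one letter passes $k$, and it is larger than $k$.} Suppose that $c$ passes $k$. Then $c>k$, since it is to the right of $k$ in $p$. If $k$ is first in $q$, then $c=t$. Otherwise let $a'<k$ be the left neighbor of $k$ in $q$. Then $a'\,k\,c\le p$ and $c\,a'\,k\le tq$, so $c$ is the unique letter that passes $a'$.

Thus $p\to q$ is a step, and the two steps have the same unpassed letters, except possibly for $k$. Suppose that $k$ is unpassed. Then so is $a$, if it exists, because a letter passing $a$ would also pass $k$. Hence $k$ is settled in the subword of unpassed letters. Erasing a settled letter does not change the number of descents.
\end{proof}

The second lemma is the only place where the pattern is used.

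\begin{lemma}\label{lem:pigeon}
Let $k=w(m)$ be safe, and let $(q_0\to\cdots\to q_{n-1})\in\Ch(w\setminus k)$. Then in $q_{m-1}$ all letters smaller than $k$ precede all letters larger than $k$.
\end{lemma}

\begin{proof}
Suppose that $c$ precedes $a$ in $q_{m-1}$, where $a<k<c$. Since $a$ cannot pass $c$, the letter $c$ leaves before $a$, and so $k\,c\,a\le w$. As $k$ is safe, $w(1),\ldots,w(m-1)$ are all larger than $a$. The $m$ letters $w(1),\ldots,w(m-1),c$ therefore start to the right of $a$ in $q_0$, and all of them pass $a$ during the first $m-1$ steps. But $a$ is passed at most once in each step.
\end{proof}

\subsection{Erasing idle letters}

\begin{proposition}\label{prop:erase}
If $K$ is a set of safe letters of a word $w$, then
\begin{equation}\label{eq:erase}
\Upsilon_{w\setminus K}(\beta)=\sum_{P\in\Ch(w)}\ \prod_{t\in K}\varepsilon_t(P)\prod_{t\in w\setminus K}(1+\beta)^{d_t(P)}.
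\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|K|$, the case $K=\emptyset$ being Proposition~\ref{prop:chains}. Let $k=w(m)$ be the leftmost letter of $w$ that lies in $K$. Write $q^+$ for the word $q$ with $k$ inserted in its settled position. To $Q=(q_0\to\cdots\to q_{n-1})\in\Ch(w\setminus k)$ associate
\[
Q^+=(q_0^+\to\cdots\to q_{m-1}^+\to q_{m-1}\to\cdots\to q_{n-1}).
\]
The word $q_0^+$ is increasing, and the first $m-1$ arrows are steps by Lemma~\ref{lem:step}. At the $m$th arrow the only passes are those of $k$ over the letters to its left, which are smaller than $k$ by Lemma~\ref{lem:pigeon}. So $Q^+$ is a chain for $w$ in which $k$ is idle. Conversely, a chain in which $k$ is idle has the displayed form for a unique sequence $Q$, and $Q$ is a chain by Lemma~\ref{lem:step}. Hence $Q\mapsto Q^+$ is a bijection from $\Ch(w\setminus k)$ onto $\{P\in\Ch(w):\varepsilon_k(P)=1\}$. By the same lemma, $d_t(Q^+)=d_t(Q)$ for $t\ne k$.

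A letter $l$ of a word $q$ is settled in $q$ if and only if it is settled in $q^+$. Indeed, if $l<k$, we have only inserted a larger letter to the right of $l$. If $l>k$, we have inserted a letter smaller than $l$ either at the front or directly after another letter smaller than $l$. Moreover, each $l\in K\setminus\{k\}$ leaves after $k$, so the step at which it leaves is the same pair of words in $Q$ and in $Q^+$. Thus $\varepsilon_l(Q^+)=\varepsilon_l(Q)$ for these $l$.

The right side of \eqref{eq:erase} is therefore unchanged when $(w,K)$ is replaced by $(w\setminus k,K\setminus\{k\})$. Safe letters remain safe in a subword, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Multiply \eqref{eq:erase} by $(-1)^{|K|}$ and sum over all sets $K$ of letters of $w$ outside $u$. The left side becomes $c_{u,w}(\beta)$. On the right side, the sum over $K$ for a fixed chain $P$ is the expansion of the product in \eqref{eq:formula}.
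\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $w$ avoids $1342$, then all its letters are safe, so \eqref{eq:formula} holds. Each factor there is $(1+\beta)^d$ or $(1+\beta)^d-1$ with $d\ge0$, and so lies in $\mathbb{Z}_{\ge0}[\beta]$.

If $w$ avoids $1423$, then $w^{-1}$ avoids its inverse $1342$. For $v\le w$, let $v^*$ be the subword of $w^{-1}$ with letters $\{i:w(i)\in v\}$. The map $v\mapsto v^*$ is an isomorphism between the subword posets of $w$ and $w^{-1}$, and the patterns of $v$ and $v^*$ are inverse to each other. By \eqref{eq:inverse}, we get $c_{u,w}(\beta)=c_{u^*,w^{-1}}(\beta)\in\mathbb{Z}_{\ge0}[\beta]$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Substituting \eqref{eq:expansion} into the definition of $c_{u,w}(\beta)$ gives $c_{u,w}(\beta)=\sum_v c_v(\beta)$, where $v$ runs over the subwords of $w$ that contain every letter outside $u$. So Conjecture~\ref{conj} is equivalent to Dennin's conjecture, and the conjecture of M\'esz\'aros and Tanjaya is equivalent to Gao's.

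Theorem~\ref{thm:formula} proves Conjecture~\ref{conj} for an arbitrary permutation $w$ whenever $u$ contains all its unsafe letters. It does not settle the whole conjecture, and its hypothesis cannot be dropped. For $w=1342$ and $u=\emptyset$, the chain $1234\to324\to42\to2\to\emptyset$ has no idle letter and contributes $1+\beta$ to the right side of \eqref{eq:formula}, whereas $c_{1342}(\beta)=0$.

\begin{problem}
Can idleness be redefined for unsafe letters so that an analogue of \eqref{eq:erase} holds for every $w$ and every $K$?
\end{problem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AF}
I. Axelrod-Freed, Inversions tableaux, arXiv:2507.11516, 2025.

\bibitem{BGGL}
H. Bai, F. Gu, P.L. Guo and J. Liu, Principal specializations of Grothendieck polynomials, arXiv:2605.10276, 2026.

\bibitem{BFHTW}
B. Brubaker, C. Frechette, A. Hardt, E. Tibor and K. Weber, Frozen pipes: lattice models for Grothendieck polynomials, arXiv:2007.04310, 2020.

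\bibitem{CDT}
I. Cavey, H. Dennin and B.E. Tenner, Pattern expansions of permutation statistics, arXiv:2601.03918, 2026.

\bibitem{Dennin}
H. Dennin, Pattern bounds for principal specializations of $\beta$-Grothendieck polynomials, Algebr. Combin. 8 (2025), 745--763.

\bibitem{FK}
S. Fomin and A.N. Kirillov, Grothendieck polynomials and the Yang--Baxter equation, in: Formal Power Series and Algebraic Combinatorics (1994), DIMACS, Piscataway, NJ, 183--189.

\bibitem{Gao}
Y. Gao, Principal specializations of Schubert polynomials and pattern containment, European J. Combin. 94 (2021), Paper No. 103291.

\bibitem{LS1}
A. Lascoux and M.-P. Sch\"utzenberger, Polyn\^omes de Schubert, C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 447--450.

\bibitem{LS2}
A. Lascoux and M.-P. Sch\"utzenberger, Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux, C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982), 629--633.

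\bibitem{LRS}
C. Lenart, S. Robinson and F. Sottile, Grothendieck polynomials via permutation patterns and chains in the Bruhat order, Amer. J. Math. 128 (2006), 805--848.

\bibitem{MT}
K. M\'esz\'aros and A. Tanjaya, Inclusion-exclusion on Schubert polynomials, Algebr. Combin. 5 (2022), 209--226.

\bibitem{Stanley}
R.P. Stanley, Some Schubert shenanigans, arXiv:1704.00851, 2017.

\bibitem{Weigandt}
A. Weigandt, Schubert polynomials, 132-patterns, and Stanley's conjecture, Algebr. Combin. 1 (2018), 415--423.

\end{thebibliography}

\end{document}
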